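\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\lec}{\lesssim}
\newcommand{\bka}[1]{\langle #1\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title{A short proof of the Green tensor estimates and the asymptotics of stationary Navier-Stokes flows in the half space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the estimates of Kang, Miura and Tsai for the Green tensor of the Stokes system in the half space, in a slightly stronger form, and of their asymptotic formula for stationary Navier-Stokes flows. All boundary factors come from one use of Taylor's formula. For a force $\nb\cdot F$ with $F$ merely bounded, their bounds for the flow fail near the boundary by a logarithm, as an example in the Appendix shows. We prove the sharp bounds for such forces, and the original bounds when $F$ is H\"older continuous at the boundary.
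\end{abstract}

\section{Introduction}

Let $\R^n_+=\{x=(x',x_n):x_n>0\}$, $n\ge2$, and $\Sigma=\pd\R^n_+$. The subject of this note is the far field of solutions of the Stokes system
\begin{equation}\label{S}\tag{S}
-\Delta v+\nb p=f+\nb\cdot F,\quad \div v=0\quad\text{in }\R^n_+,\qquad v|_\Sigma=0,
\end{equation}
and, for $n\ge3$, of the Navier-Stokes equations
\begin{equation}\label{NS}\tag{NS}
-\Delta u+(u\cdot\nb)u+\nb p=f+\nb\cdot F,\quad \div u=0\quad\text{in }\R^n_+,\qquad u|_\Sigma=0.
\end{equation}
Here $(\nb\cdot F)_j=\pd_kF_{kj}$. The force is measurable and satisfies
\begin{equation}\label{force}
|f(x)|\le\e\bka{x}^{-a},\qquad |F(x)|\le\e\bka{x}^{1-a},\qquad a>n+1,
\end{equation}
where $\bka{x}=(2+|x|^2)^{1/2}$. We write $x^*=(x',-x_n)$ and $t_+=\max(t,0)$. The symbol $1_P$ is $1$ if $P$ holds and $0$ otherwise, and $A\lec B$ means $A\le CB$. Repeated indices other than $n$ are summed.

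\subsection{Background and motivation}

A no-slip wall improves the decay of a flow driven by a localized force from $|x|^{2-n}$ to $|x|^{1-n}$. Kang, Miura and Tsai \cite{KMT} identified the term of order $|x|^{1-n}$. It is a combination of the first $n-1$ columns of Odqvist's Poisson kernel \cite{Odqvist},
\begin{equation}\label{K}
K_{ij}(x)=\frac{2x_nx_ix_j}{\omega_n|x|^{n+2}},
\end{equation}
where $\omega_n$ is the volume of the unit ball. Their main result \cite[Theorem 3.6]{KMT} asserts that, for $n\ge3$ and small $\e$ in \eqref{force}, there is a solution of \eqref{NS} with
\begin{equation}\label{claim}
|u(x)|\lec\frac{\e x_n}{\bka{x}^n},\qquad
u_i(x)=\sum_{j<n}K_{ij}(x)\tilde b_j+O\big(\e\,\cE_{\tilde a}(x)\big)\quad\text{for large }|x|,
\end{equation}
where $\tilde a=\min(a,2n-1)$ and
\begin{equation}\label{bE}
\tilde b_j=\int_{\R^n_+}(u_nu_j+y_nf_j-F_{nj})\,dy,\qquad
\cE_a(x)=\frac{x_n\,(1+1_{a=n+2}\log\bka{x})}{\bka{x}^{\min(n+1,a-1)}}.
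\end{equation}
(All references to \cite{KMT} are to its arXiv version.) As reported there, Decaster \cite{Decaster} obtained the profile for $n=3$ with a less precise error.

Most of the work in \cite{KMT} goes into bounds for the Green tensor $G_{ij}(x,y)$ and its derivatives that retain powers of $x_n$ and $y_n$. Following \cite{MPS}, the authors evaluate a boundary layer integral. They rearrange the result into a closed formula containing Taylor remainders of $|x-y|^{-s}$, and estimate the derivatives of these remainders by two inductions.

We observe that these cancellations need not be computed. The no-slip condition makes $G_{ij}$ vanish for $x_n=0$, and incompressibility makes $G_{nj}$ vanish there to second order. By symmetry the same is true in $y$. Taylor's formula then turns the bounds given by homogeneity into all of the refined ones.

\subsection{Main results}

In Section \ref{sec2} we prove the single estimate
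\[
|\pd_x^\alpha\pd_y^\beta G_{ij}(x,y)|\lec\frac1{|x-y|^{n-2+|\alpha|+|\beta|}}
\Big(\frac{x_n}{|x-y^*|}\Big)^{(1+\de_{in}-\alpha_n)_+}
\Big(\frac{y_n}{|x-y^*|}\Big)^{(1+\de_{jn}-\beta_n)_+},
\]
with a logarithm when $n=2$ and $\alpha=\beta=0$ (Theorem \ref{thG}). It contains all six estimates of \cite[Theorems 2.4 and 2.5]{KMT}. It also gives the factor $x_n^2y_n^2$ for $i=j=n$, a case which is noted in \cite{KLLT} to be missing from \cite{KMT}.

In Section \ref{sec3} we derive the asymptotics for \eqref{S} and \eqref{NS} from one potential estimate (Theorems \ref{thS} and \ref{thNS}). Here the statement needs a correction: \emph{under \eqref{force} alone, \eqref{claim} is false}. In the bound for $J_2$ in the proof of \cite[Theorem 3.4]{KMT}, the integral of $|x-y|^{1-n}|x-y^*|^{-1}$ over $\{y\in\R^n_+:|x-y|<|x|/2\}$ is treated as bounded, but it grows like $\log(|x|/x_n)$ near $\Sigma$. We prove the following.
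\begin{itemize}
\item[(a)] Under \eqref{force} alone, $|u|\lec\e\bka{x}^{1-n}$, and \eqref{claim} holds once $\e\ell(x)$ is added to both bounds, where
\begin{equation}\label{ell}
\ell(x)=\frac{x_n}{\bka{x}^{a-1}}\log\frac{\bka{x}}{x_n}.
\end{equation}
\item[(b)] If $F$ is H\"older continuous at $\Sigma$ in the sense of \eqref{H} below, for instance if $F=0$, then \eqref{claim} holds exactly as written. Nothing more is required of $f$.
\item[(c)] The term $\ell$ in (a) is attained (Proposition \ref{example}).
\end{itemize}

Several ingredients are known. Image formulas for $G$ go back to Lorentz and to Blake \cite{Blake}. The form \eqref{G} that we use is that of Gimbutas, Greengard and Veerapaneni \cite{GGV} for $n=2,3$, and it occurs for all $n$ as an intermediate step in \cite[\S2.3]{KMT}; we verify it directly. Gaining boundary factors by integrating derivative bounds from the boundary is a familiar device. It is used by Dall'Acqua and Sweers \cite{DS} for polyharmonic operators, and by Kang, Lai, Lai and Tsai \cite{KLLT} for the nonstationary Stokes system, where symmetry and incompressibility also improve the normal components. A logarithmic loss for bounded $F$ is typical of singular integrals; compare \cite[Theorem 1.3]{GZ}. The splitting of the potential and the contraction argument in Section \ref{sec3} follow \cite{KMT}.

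No result of \cite{KMT} is used. We quote only the whole space fundamental solution, Hardy's inequality, and two textbook facts on the divergence operator, which are stated in the Appendix.

\section{Green tensor in the half space}\label{sec2}

\subsection{Lorentz tensor $U_{ij}$}

Let $E=|x|^{2-n}/(n(n-2)\omega_n)$ for $n\ge3$ and $E=-\frac1{2\pi}\log|x|$ for $n=2$, so that $\nb E=-x/(n\omega_n|x|^n)$. The fundamental solution of the Stokes system in $\R^n$ is
\begin{equation}\label{U}
U_{ij}=\tfrac12(\de_{ij}E-x_i\pd_jE),\qquad q_j=-\pd_jE.
\end{equation}
That is, $-\Delta U_{ij}+\pd_iq_j=\de_{ij}\de_0$ and $\pd_iU_{ij}=0$; see \cite[\S IV.2]{Galdi}. Put $\tau_j=1-2\de_{jn}$, with no summation over its index. By inspection,
\begin{equation}\label{Usym}
U_{ij}(x)=U_{ji}(x)=U_{ij}(-x)=\tau_i\tau_jU_{ij}(x^*).
\end{equation}

\subsection{Green tensor $G_{ij}$}

For $x\ne y$ in $\overline{\R^n_+}$ define
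\begin{equation}\label{G}
G_{ij}(x,y)=U_{ij}(x-y)-\tau_jU_{ij}(x-y^*)-(\de_{in}-x_n\pd_{x_i})(\de_{jn}-y_n\pd_{y_j})E(x-y^*).
\end{equation}
The distances $d=|x-y|$ and $d_*=|x-y^*|$ satisfy
\begin{equation}\label{dist}
\max(d,x_n,y_n)\le d_*\le d+2\min(x_n,y_n).
\end{equation}
In particular $G$ is smooth for $x\ne y$, up to the boundary. The next lemma shows that it is the Green tensor.

\begin{lemma}\label{lemG}
Let $n\ge2$.
\begin{itemize}
\item[(i)] For $y\in\R^n_+$, the $j$-th column of $G(\cdot,y)$ is divergence free and solves the Stokes system in $\R^n_+$ with force $\de_ye_j$.
\item[(ii)] $G_{ij}(x,y)=G_{ji}(y,x)$.
\item[(iii)] $G_{ij}=\pd_{x_n}G_{nj}=0$ if $x_n=0$, and $G_{ij}=\pd_{y_n}G_{in}=0$ if $y_n=0$.
\item[(iv)] $\nb_yG_{ij}(x,0)=1_{j<n}K_{ij}(x)\,e_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $h_j=(\de_{jn}-y_n\pd_{y_j})E(x-y^*)$ is harmonic in $x\in\R^n_+$. Hence $W=h_je_n-x_n\nb h_j$ satisfies $\div W=0$ and $\Delta W=-2\nb\pd_nh_j$. This gives (i), with pressure $q_j(x-y)-\tau_jq_j(x-y^*)+2\pd_{x_n}h_j$.

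(ii) Each term of \eqref{G} has this symmetry, by \eqref{Usym} and $y-x^*=-(x-y^*)^*$.

(iii) Let $x_n=0$. Then $x-y^*=(x-y)^*$, so by \eqref{Usym} and \eqref{U} the first two terms of \eqref{G} add up to
\[
2\de_{in}U_{nj}(x-y)=\de_{in}(\de_{jn}-y_n\pd_{y_j})E(x-y)=\de_{in}h_j .
\]
The third term cancels this. Consequently $\pd_{x_n}G_{nj}=-\sum_{i<n}\pd_{x_i}G_{ij}=0$ for $x_n=0$. The statements in $y$ follow from (ii).

(iv) By (iii), only $\pd_{y_n}G_{ij}$ with $j<n$ has to be computed. At $y=0$ it equals
\[
-2\pd_nU_{ij}-(\de_{in}-x_n\pd_i)\pd_jE=-\de_{ij}\pd_nE+x_i\pd_j\pd_nE+x_n\pd_i\pd_jE .
\]
Since $n\omega_n\pd_i\pd_jE=nx_ix_j|x|^{-n-2}-\de_{ij}|x|^{-n}$, this is $K_{ij}(x)$.
\end{proof}

\begin{theorem}[Green tensor estimates]\label{thG}
Let $n\ge2$, let $\alpha,\beta$ be multi-indices, and put
\[
m=|\alpha|+|\beta|,\qquad \mu=(1+\de_{in}-\alpha_n)_+,\qquad \nu=(1+\de_{jn}-\beta_n)_+ .
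\]
Then for $x\ne y$ in $\R^n_+$,
\begin{equation}\label{Gest}
|\pd_x^\alpha\pd_y^\beta G_{ij}(x,y)|\le C_{n,m}\Big(\frac{x_n}{d_*}\Big)^{\mu}\Big(\frac{y_n}{d_*}\Big)^{\nu}d^{\,2-n-m}.
\end{equation}
If $n=2$ and $m=0$, the last factor is to be replaced by $\log(2d_*/d)$.
\end{theorem}

\begin{proof}
We first prove the bound without the boundary factors. Let $n+m>2$. An $m$-th derivative of $U(x-y)$ is $O(d^{2-n-m})$. An $m$-th derivative of the rest of \eqref{G} is a sum of monomials in $x_n,y_n$ of degree $k\le2$, each multiplied by a smooth function of $x-y^*$ homogeneous of degree $2-n-m-k$. So \eqref{dist} gives
\begin{equation}\label{crude}
|\nb_{x,y}^mG|\lec d^{\,2-n-m}\qquad(n+m>2).
\end{equation}
For $n=2$ and $m=0$, collecting the logarithms in \eqref{G} gives $G_{ij}=\frac1{4\pi}\de_{ij}\log(d_*/d)+O(1)$.

If $x_n>d_*/8$, the factor $(x_n/d_*)^\mu$ is comparable to $1$, and we reset $\mu=0$. Likewise we reset $\nu=0$ if $y_n>d_*/8$. If now $\mu=\nu=0$, we are done. Otherwise $\min(x_n,y_n)\le d_*/8$, so $d\ge3d_*/4$ by \eqref{dist}. Consider
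\[
T(s,t)=(\pd_x^\alpha\pd_y^\beta G_{ij})\big((x',s),(y',t)\big).
\]
Let $s$ range over $[0,x_n]$ if $\mu>0$, and keep $s=x_n$ if $\mu=0$. Treat $t$ in the same way with $y_n$ and $\nu$. Each point moves by at most $d_*/8$, so the two points stay at least $d_*/2$ apart.

The identities of Lemma \ref{lemG}(iii) on $x_n=0$ may be differentiated in $x'$ and $y$, and those on $y_n=0$ in $y'$ and $x$. Hence $\pd_s^kT(0,t)=0$ for $k<\mu$, and $\pd_t^k\pd_s^\mu T(s,0)=0$ for $k<\nu$. Taylor's formula in $s$ and then in $t$, followed by \eqref{crude}, gives
\[
|T(x_n,y_n)|\le x_n^\mu y_n^\nu\sup|\pd_s^\mu\pd_t^\nu T|\lec x_n^\mu y_n^\nu\,d_*^{\,2-n-m-\mu-\nu}.
\]
Since $d\le d_*$, this proves the theorem.
\end{proof}

{\it Remark.} For $n=2$, \eqref{dist} gives $\log(2d_*/d)\lec\log(2+y_n/d)$, which is the logarithm in \cite[Theorem 2.4]{KMT}.

\medskip
We record two consequences, valid for all $n\ge2$. First, using $\log(2d_*/d)\le2d_*/d$ when $n=2$,
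\begin{equation}\label{ker1}
\frac{|G|}{y_n}+|\nb_yG|\lec N(x,y):=\frac{x_n}{d^{\,n-1}d_*}.
\end{equation}
Second, let $\Gamma_{ij}(x,y)=G_{ij}(x,y)-1_{j<n}\,y_nK_{ij}(x)$. By Lemma \ref{lemG}, $\Gamma=0$ for $y_n=0$ and $\nb_y\Gamma(x,0)=0$. By \eqref{Gest}, $|\nb_y^2\Gamma|\lec x_n|x|^{-n-1}$ on the half ball $|y|\le|x|/2$. The mean value theorem therefore gives
\begin{equation}\label{ker2}
\frac{|\Gamma|}{y_n}+|\nb_y\Gamma|\lec\frac{x_n|y|}{|x|^{n+1}}\qquad(|y|\le|x|/2).
\end{equation}

\section{Asymptotics of Stokes and Navier-Stokes flows}\label{sec3}

A \emph{weak solution} of \eqref{S} is a divergence free field $v\in W^{1,2}_{loc}(\overline{\R^n_+})$ with zero trace such that
\begin{equation}\label{weak}
\int\nb v:\nb\varphi=L\varphi:=\int(f_j\varphi_j-F_{kj}\pd_k\varphi_j)
\end{equation}
for all divergence free $\varphi\in C_c^\infty(\R^n_+;\R^n)$. A weak solution of \eqref{NS} is a weak solution of \eqref{S} with $F-u\otimes u$ in place of $F$. Integrals are over $\R^n_+$ unless marked, and solutions are identified if they agree almost everywhere. Constants in this section depend only on $n$, $a$ and the exponent $\si$ below. Define
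\[
\cG_i(f,F)(x)=\int\big(G_{ij}f_j-\pd_{y_k}G_{ij}\,F_{kj}\big)\,dy,\qquad
b_j(f,F)=\int(y_nf_j-F_{nj})\,dy\quad(j<n).
\]

\begin{lemma}[Potential estimate]\label{lemP}
Let $n\ge2$, $a>n+1$ and $0\le\si\le1$. Fix $x\in\R^n_+$, put $\xi=(x',0)$, and suppose that
\begin{equation}\label{M}
M(y):=y_n|f(y)|+|F(y)|\le\bka{y}^{1-a}\min\Big(1,\frac{|y-\xi|}{\bka{y}}\Big)^{\si}.
\end{equation}
Then the integral $\cG(f,F)(x)$ converges absolutely, and
\begin{align}
|\cG(f,F)(x)|&\lec x_n\bka{x}^{-n}+1_{\si=0}\,\ell(x),\label{P1}\\
\Big|\cG_i(f,F)(x)-\sum_{j<n}K_{ij}(x)b_j(f,F)\Big|&\lec\cE_a(x)+1_{\si=0}\,\ell(x)\qquad\text{if }|x|\ge1.\label{P2}
\end{align}
\end{lemma}

\begin{proof}
Let $R=\bka{x}$, $D_1=\{y\in\R^n_+:|y|\le|x|/2\}$ and $D_2=\R^n_+\setminus D_1$. On $D_2$, with $r=|x-y|$, we have $r+R\lec\bka{y}$ and $|y-\xi|\le r+x_n\le2d_*$. We use polar coordinates centered at $x$ and split the radial integral at $r=R$:
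\begin{equation}\label{far}
\int_{D_2}NM\,dy\lec x_n\int_0^\infty(r+x_n)^{\si-1}(r+R)^{1-a-\si}\,dr\lec x_nR^{1-a}+1_{\si=0}\,\ell(x).
\end{equation}
On $D_1$ we have $N\lec x_n|x|^{-n}$, and $\int_{D_1}M\lec\min(1,|x|^n)$. Thus \eqref{ker1} gives \eqref{P1}.

The difference in \eqref{P2} is the integral $\cG_i(f,F)(x)$ with $\Gamma$ in place of $G$. We use \eqref{ker2} on $D_1$, and \eqref{ker1} together with $|K(x)|\lec x_n|x|^{-n}$ on $D_2$. For $|x|\ge1$ this bounds the difference by a constant times
\[
\frac{x_n}{R^{n+1}}\int_{D_1}\bka{y}^{2-a}\,dy+\frac{x_n}{R^n}\int_{D_2}\bka{y}^{1-a}\,dy+\int_{D_2}NM\,dy .
\]
The first term is $O(\cE_a)$, the second is $O(x_nR^{1-a})$, and the third is \eqref{far}. Finally, $x_nR^{1-a}\le\cE_a$.
\end{proof}

The next lemma is standard. Its uniqueness part is the Liouville theorem that \cite{KMT} takes from \cite{Kang}. We include a proof in the Appendix.

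\begin{lemma}[Representation]\label{lemR}
Let $n\ge2$ and assume \eqref{force} for some $\e>0$. Then $\cG(f,F)$ is a weak solution of \eqref{S}, and it is the only one that is $o(|x|)$ at infinity.
\end{lemma}

To remove $\ell$ we use the following condition. There are $\si\in(0,1]$ and, for each $\xi\in\Sigma$, a matrix $A_\xi$ with $|A_\xi|\le\e$, such that
\begin{equation}\label{H}\tag{H}
\big|\bka{y}^{a-1}F(y)-A_\xi\big|\le\e\Big(\frac{|y-\xi|}{\bka{y}}\Big)^\si\qquad(y\in\R^n_+).
\end{equation}
It holds with $A_\xi=0$ if $|F|\le\e\bka{y}^{1-a}(y_n/\bka{y})^\si$. It holds with $A_\xi=\bka{\xi}^{a-1}F(\xi)$, and $C\e$ in place of $\e$, if $F$ satisfies \eqref{force} and $|F(y)-F(z)|\le\e\bka{y}^{1-a-\si}|y-z|^\si$ for $|y-z|\le\bka{y}/2$.

\begin{theorem}[Asymptotics for the Stokes system]\label{thS}
Let $n\ge2$ and assume \eqref{force} for some $\e>0$. Then \eqref{S} has a unique weak solution $v$ with $v=o(|x|)$ at infinity. With $b_j=b_j(f,F)$, it satisfies
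\[
|v(x)|\lec\frac{\e x_n}{\bka{x}^n}+\e\ell(x),\qquad
\Big|v_i(x)-\sum_{j<n}K_{ij}(x)b_j\Big|\lec\e\cE_a(x)+\e\ell(x),
\]
the second bound for $|x|\ge1$. If \eqref{H} holds, $\ell$ can be omitted from both bounds.
\end{theorem}

\begin{proof}
By Lemma \ref{lemR}, $v=\cG(f,F)$, and Lemma \ref{lemP} with $\si=0$ gives both bounds.

Now assume \eqref{H}. Fix $x$, and put $\xi=(x',0)$ and $F^\xi=\bka{y}^{1-a}A_\xi$. Since $G(x,\cdot)$ and $y_n$ vanish on $\Sigma$, integration by parts shows that $\cG(f,F)(x)$ and $b_j(f,F)$ do not change when $(f,F)$ is replaced by $(f+\nb\cdot F^\xi,\,F-F^\xi)$. The new pair satisfies \eqref{M} with $\si>0$, up to a factor $C\e$. Indeed, \eqref{H} controls $F-F^\xi$, while $|f+\nb\cdot F^\xi|\lec\e\bka{y}^{-a}$ and $y_n\le\min(\bka{y},|y-\xi|)$. Lemma \ref{lemP} applies again.
\end{proof}

Since $t\log(1/t)\lec t^{1/2}$ for $t=x_n/\bka{x}\in(0,1)$, the first bound shows that under \eqref{force} alone
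\begin{equation}\label{half}
|\cG(f,F)(x)|\lec\e\bka{x}^{1-n}\big(x_n/\bka{x}\big)^{1/2}.
\end{equation}

\begin{theorem}[Existence and asymptotics for the Navier-Stokes equations]\label{thNS}
Let $n\ge3$, $a>n+1$ and $\tilde a=\min(a,2n-1)$. There are $\e_0,\e_1>0$, depending only on $n$ and $a$, with the following property. If \eqref{force} holds with $\e\le\e_0$, then \eqref{NS} has a unique weak solution $u$ with $|u|\le\e_1\bka{x}^{1-n}$. It satisfies $|u|\lec\e\bka{x}^{1-n}$ and, with $\tilde b_j$ as in \eqref{bE},
\begin{equation}\label{NSest}
|u(x)|\lec\frac{\e x_n}{\bka{x}^n}+\e\ell(x),\qquad
\Big|u_i(x)-\sum_{j<n}K_{ij}(x)\tilde b_j\Big|\lec\e\cE_{\tilde a}(x)+\e\ell(x),
\end{equation}
the second bound for $|x|\ge1$. If \eqref{H} holds, $\ell$ can be omitted from both bounds, so that \eqref{claim} holds.
\end{theorem}

\begin{proof}
Let $X$ be the Banach space of vector fields with $\|u\|=\|\bka{x}^{n-1}u\|_{L^\infty}<\infty$. A product $u\otimes u'$ of two such fields decays as in \eqref{force} with exponent $2n-1$, and $2n-1>n+1$ because $n\ge3$. By Lemma \ref{lemR}, a field $u\in X$ is a weak solution of \eqref{NS} if and only if
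\begin{equation}\label{fix}
u=v+w,\qquad v=\cG(f,F),\quad w=\cG(0,-u\otimes u).
\end{equation}
By \eqref{half}, $\|v\|\le C_0\e$ and $\|\cG(0,u\otimes u')\|\le C_0\|u\|\|u'\|$. Take $\e_1=1/(4C_0)$ and $\e_0=\e_1/(2C_0)$. Then $u\mapsto v+w$ maps the ball $\|u\|\le\e_1$ into itself with Lipschitz constant $1/2$. It has a unique fixed point there, and $\|u\|\le2C_0\e$.

Applying \eqref{half} to $v$ and $w$, we get
\begin{equation}\label{uu}
|u\otimes u|(y)\lec\e^2\bka{y}^{2-2n}\,\frac{y_n}{\bka{y}}.
\end{equation}
So Lemma \ref{lemP} applies to $w$ at every $x$, with $\si=1$ and $2n-1$ in place of $a$:
\begin{equation}\label{w}
|w|\lec\frac{\e^2x_n}{\bka{x}^n},\qquad
\Big|w_i-\sum_{j<n}K_{ij}\int u_nu_j\,dy\Big|\lec\e^2\cE_{2n-1},
\end{equation}
the second bound for $|x|\ge1$. We add the bounds of Theorem \ref{thS} for $v$ and use $\cE_a+\cE_{2n-1}\lec\cE_{\tilde a}$.
\end{proof}

\begin{remark}
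The logarithm is a linear effect of $F$ alone. By \eqref{w}, and by Theorem \ref{thS} applied to $(f,0)$, the field $u-\cG(0,F)$ always obeys the bounds without $\ell$, with coefficients $\tilde b_j-b_j(0,F)$. Hence, for any force allowed in Theorem \ref{thNS}, $u$ obeys the bounds in \eqref{claim} if and only if the Stokes flow $\cG(0,F)$ obeys them with coefficients $b_j(0,F)$. Note also that $\ell$ can be dropped from the first bound in \eqref{NSest} where $x_n\ge1$, and from the second in any cone $x_n\ge c|x|$, with a constant depending on $c$.
\end{remark}

\section{Appendix: Representation formula and a counterexample}

Let $B_R^+=\{x\in\R^n_+:|x|<R\}$. We use Hardy's inequality $\|\varphi/x_n\|_{L^2}\le2\|\nb\varphi\|_{L^2}$ for $\varphi$ vanishing on $\Sigma$, and the following two facts.
\begin{itemize}
\item[(D1)] Every divergence free field in $H^1_0(B_R^+)$ is an $H^1$ limit of divergence free fields in $C_c^\infty(B_R^+)$; see \cite[Chapter I, Theorem 1.6]{Temam}.
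\item[(D2)] (Bogovski\u\i) If $g\in H^1_0(B_R^+)$ has mean zero, there is $\eta\in H^2_0(B_R^+;\R^n)$ with $\div\eta=g$ and $\|\nb^2\eta\|_{L^2}\le C\|\nb g\|_{L^2}$; see \cite{BS} or \cite[\S III.3]{Galdi}. By scaling, $C$ does not depend on $R$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lemR}]
Since $y_nf$ and $F$ lie in $L^2$, Hardy's inequality gives $|L\varphi|\lec\|\nb\varphi\|_{L^2}$. The Riesz representation theorem yields a weak solution with $\nb v\in L^2$, and then $\|v\|_{L^2(B_R^+)}\lec R$. The field $\cG(f,F)$ decays, by Lemma \ref{lemP}. It therefore suffices to show that every weak solution with
\begin{equation}\label{growth}
\|v\|_{L^2(B_R^+)}=o(R^{1+n/2})\qquad(R\to\infty)
\end{equation}
equals $\cG(f,F)$.

Fix $\phi\in C_c^\infty(\R^n_+;\R^n)$ and let $\psi_j(y)=\int\phi_i(x)G_{ij}(x,y)\,dx$. By Lemma \ref{lemG}, $\psi$ solves \eqref{S} with force $\phi$ and a pressure $\pi$, and both are smooth up to $\Sigma$. Theorem \ref{thG} gives $|\nb^k\psi|\lec\bka{y}^{1-n-k}$. Thus $\nb\pi=\phi+\Delta\psi=O(\bka{y}^{-n-1})$, and $|\pi|\lec\bka{y}^{-n}$ after we subtract a constant.

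Let $\zeta\in C_c^\infty(B_R)$ equal $1$ on $B_{R/2}$, with $|\nb^k\zeta|\lec R^{-k}$. Apply (D2) to $g=\div(\zeta\psi)=\psi\cdot\nb\zeta$. This gives $\|\nb^2\eta\|_{L^2}\lec R^{-1-n/2}$, and so $\|\nb\eta\|_{L^2}\lec R^{-n/2}$. By (D1), $\varphi=\zeta\psi-\eta$ is admissible in \eqref{weak}. The field $v$ is divergence free and vanishes on $\Sigma$, while $\nb\varphi$ and $\zeta$ vanish on the curved part of $\pd B_R^+$. Hence, for large $R$,
\[
L\varphi=\int v\cdot\big(-\Delta\varphi+\nb(\zeta\pi)\big)
=\int v\cdot\phi+\int v\cdot\big(\pi\nb\zeta-2(\nb\zeta\cdot\nb)\psi-\psi\Delta\zeta+\Delta\eta\big).
\]
The last bracket is supported in $\overline{B_R^+}$ and has $L^2$ norm $O(R^{-1-n/2})$, so its integral against $v$ tends to zero by \eqref{growth}. Also $\nb\varphi\to\nb\psi$ in $L^2$. Therefore $\int v\cdot\phi=L\psi$, which equals $\int\cG(f,F)\cdot\phi$ by Fubini's theorem.
\end{proof}

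\begin{proposition}[The logarithm is necessary]\label{example}
Let $n\ge2$ and $a>n+1$. There are $c>0$, a tensor $F$ with $|F|\lec\bka{x}^{1-a}$, and a continuous decaying weak solution $v$ of \eqref{S} with $f=0$, such that
\begin{equation}\label{lower}
|v(x)|\ge c\,\ell(x)\qquad\text{for }x=2^m(e_1+te_n),\quad m=1,2,\dots,\quad 0<t<\tfrac18 .
\end{equation}
Let $n\ge3$ and $\e>0$, and let $u\in X$ be any weak solution of \eqref{NS} with force $\e\nb\cdot F$. Then $u/x_n$ is unbounded near each point $2^me_1$. In particular, both bounds in \eqref{claim} fail.
\end{proposition}

\begin{proof}
Let $\chi\in C_c^\infty(B_{1/4})$ equal $1$ on $B_{1/8}$. Put $\Psi=\chi x_n^2\log|x|$, $\Phi=2\chi x_1\log|x|$, and
\[
v^0=(\pd_n\Psi)e_1-(\pd_1\Psi)e_n,\qquad Z=(\pd_1\Phi)e_n-(\pd_n\Phi)e_1,\qquad F^0_{kj}=\de_{j1}Z_k-\pd_kv^0_j .
\]
Both $v^0$ and $Z$ are divergence free, and $v^0$ is continuous, lies in $H^1$ and vanishes on $\Sigma$. Hence $v^0$ solves \eqref{S} with force $\nb\cdot F^0$ and zero pressure. The only unbounded entries of $\nb v^0$ and $Z$ are $\pd_nv^0_1$ and $Z_n$, and each equals $2\chi\log|x|+O(1)$. So $F^0$ is bounded. On the other hand, $v^0_1(te_n)=2t\log t+t$ for $0<t<1/8$. The sums
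\[
v(x)=\sum_{m\ge1}2^{m(2-a)}v^0(2^{-m}x-e_1),\qquad F(x)=\sum_{m\ge1}2^{m(1-a)}F^0(2^{-m}x-e_1)
\]
have terms with disjoint supports. They solve \eqref{S} and satisfy $|F|\lec\bka{x}^{1-a}$, $|v|\lec\bka{x}^{2-a}$ and \eqref{lower}.

If $u\in X$ solves \eqref{NS}, then $u=\e v+w$ with $w$ as in \eqref{fix}. The derivation of \eqref{uu} and \eqref{w} needs no smallness once the constants may depend on $\e$ and $\|u\|$, so $w=O(x_n)$. Thus $u/x_n$ is unbounded near $2^me_1$ by \eqref{lower}, whereas $K$ and $\cE_{\tilde a}$ are $O(x_n)$ there.
\end{proof}

\end{document}
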